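# The exact decay rate and the curvature of the pressure function of a Hölder potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(t)$ be the gap between the pressure function $p(t)$ of a Hölder potential on a mixing subshift of finite type and its asymptote. Kucherenko and Quas proved that $g(t)\ge e^{-Ct}$ for large $t$, unless the potential is cohomologous to a constant. We prove that $\gamma=-\lim t^{-1}\log g(t)$ exists for every such potential. We compute it and characterize the potentials with $\gamma>0$. We also prove that $e^{\gamma t}g(t)$ always converges, generically to a positive limit, and that $\liminf t^{-1}\log p''(t)=-\gamma$.

## 1. Introduction and results

Let $(X,T)$ be a two-sided mixing one-step subshift of finite type (SFT) of positive entropy on a finite alphabet $\mathcal A$. Let $\phi:X\to\mathbb R$ be Hölder continuous and **not cohomologous to a constant**. Put $p(t)=P_{\rm top}(t\phi)$ and $\beta=\max_\mu\int\phi\,d\mu$, the maximum being over invariant probability measures. Let $h$ be the largest entropy of a maximizing measure. The gap
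$$g(t)=p(t)-(h+\beta t)$$
is positive and decreases to $0$ as $t\to\infty$.

By the Mañé lemma [B, J], there is a Hölder function $f\ge0$ cohomologous to $\beta-\phi$. Fix one. Write $S_nf=\sum_{j=0}^{n-1}f\circ T^j$ and $\mathrm{Fix}_n=\{x:T^nx=x\}$. The *Aubry set* $\Omega$ is the set of limits of sequences $x^{(j)}\in\mathrm{Fix}_{n_j}$ with $S_{n_j}f(x^{(j)})\to0$. It is a subshift and does not depend on the choice of $f$.

### Previous results

Kucherenko and Quas [KQ] proved that $g(t)\ge e^{-Ct}$ for some $C$ and all large $t$, and that $g$ can decay arbitrarily slowly. They also proved the coarse convexity estimate
$$\tfrac12\big(p(t+s)+p(t-s)\big)-p(t)>e^{-C(1+t^2)/s}\qquad(t\in\mathbb R,\ 0<s<1).\tag{1}$$
Using a theorem of Contreras [C], they obtained the following [KQ, Theorem 3 and its proof].

> **(G)** Each Hölder class contains an open dense set of potentials whose unique maximizing measure is periodic and for which $g(t)\le e^{-Ct}$ for some $C>0$ and all large $t$.

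They conjectured that typically $g(t)\approx e^{-Ct}$.

Leplaideur and Mengue [LM] proved that $\lim t^{-1}\log g(t)$ exists *when $\Omega$ is an SFT*, and identified it as a max-plus eigenvalue. Together with [C], this gives the conjecture on the logarithmic scale. For general $\Omega$, Leplaideur [L] bounded $\liminf t^{-1}\log g(t)$ from below by such eigenvalues, leaving the matching upper bound open.

### New results

A *ground measure* is a maximizing measure of entropy $h$. A *well* is an irreducible SFT of entropy $h$ that is contained in $\Omega$ and is open in $\Omega$. Periodic orbits count as irreducible SFTs. We call $\phi$ *rigid* if every ergodic ground measure is carried by a well.

We will see that a rigid potential has finitely many wells $Y_1,\dots,Y_r$. Let $H_{ij}$ be the set of points outside $Y_1\cup\dots\cup Y_r$ whose orbit approaches $Y_i$ in the past and $Y_j$ in the future. Define
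$$c_{ij}=\inf_{x\in H_{ij}}\sum_{n\in\mathbb Z}f(T^nx),\qquad 
\gamma_*=\min_{k\ge1}\ \min_{i_0,\dots,i_k=i_0}\frac1k\sum_{a=1}^kc_{i_{a-1}i_a}.$$
The minimum is attained, since a closed walk decomposes into simple cycles.

**Theorem A (the rate).** *The limit $\gamma=\gamma(\phi)=-\lim_{t\to\infty}t^{-1}\log g(t)$ exists and is finite. If $\phi$ is rigid, then $\gamma=\gamma_*>0$. Otherwise $\gamma=0$.*

**Theorem B (the leading term).** *The limit $A=\lim_{t\to\infty}e^{\gamma t}g(t)$ exists in $[0,\infty)$. If $h=0$ and $\gamma>0$, then $A>0$. In particular, on an open dense subset of each Hölder class,*
$$g(t)\sim Ae^{-\gamma t}\quad\text{with }A>0,\ \gamma>0.$$

**Theorem C (the curvature).** *For every $\eta>0$ we have $p''(t)\ge e^{-\eta t}g(t)$ for all large $t$, and*
$$\liminf_{t\to\infty}t^{-1}\log p''(t)=-\gamma .$$
*For every $\Gamma>\max\{\gamma(\phi),\gamma(-\phi)\}$ there is $b>0$ such that*
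$$\tfrac12\big(p(t+s)+p(t-s)\big)-p(t)\ge b\,s^2e^{-\Gamma|t|}\qquad(t\in\mathbb R,\ 0<s<1).\tag{2}$$
*No such $b$ exists if $\Gamma<\max\{\gamma(\phi),\gamma(-\phi)\}$.*

Theorem A finds the optimal exponent in the main theorem of [KQ] for every potential, and removes the hypothesis on $\Omega$ from [LM]. Theorem B proves the conjecture of [KQ] as an asymptotic equivalence. Theorem C replaces (1) by a bound with the optimal power of $s$ and the optimal exponential rate in $t$.

For example, let $\phi=-\mathrm{dist}(\cdot,Z)$ for a proper subshift $Z$. If $Z$ is irreducible, then $\Omega=Z$, and $g$ decays exponentially *if and only if* $Z$ is an SFT. The decay is also exponential if $Z$ is the disjoint union of an irreducible SFT and an arbitrary subshift of smaller entropy.

The cycle formula for $\gamma_*$ is modelled on [LM]. The idea of gaining entropy by inserting rare words comes from [KQ]. The swaps in Lemma 3 are block switches, as used by Diaconis and Freedman [DF]. Lemma 7 is an inequality of Cramér–Rao type.

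## 2. Preliminaries

Put $P(t)=P_{\rm top}(-tf)=h+g(t)$, and let $\mu_t$ be the equilibrium state of $-tf$. Unless stated otherwise, $t\ge1$. The letter $C$ denotes positive constants that do not depend on $t$.

### Classical facts

We use the following; see [PP, R].

**(F1)** $P$ is analytic, $P'(t)=-\int f\,d\mu_t$, and $P''(t)=\sigma_t(f,f)>0$ for all real $t$. Here
$$\sigma_t(u,v)=\sum_{j\in\mathbb Z}\mathrm{Cov}_{\mu_t}(u,v\circ T^j)$$
converges absolutely and is a positive semidefinite symmetric form on Hölder functions.

**(F2)** For Hölder $\psi$, the measures $e^{-NP_{\rm top}(\psi)}\sum_{x\in\mathrm{Fix}_N}e^{S_N\psi(x)}\delta_x$ converge weakly to the equilibrium state of $\psi$, which has full support.

**(F3)** For a finite interval $I\subset\mathbb Z$, let $X_I(x)$ be the set of $y\in X$ that agree with $x$ outside $I$. For such $y$ put
$$\Delta(x,y)=\sum_{j\in\mathbb Z}\big(f(T^jy)-f(T^jx)\big).$$
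The conditional distribution of $\mu_t$ given the coordinates outside $I$ is
$$q_x(y)=e^{-t\Delta(x,y)}\Big/\sum_{z\in X_I(x)}e^{-t\Delta(x,z)},\qquad y\in X_I(x).$$

**(F4)** Entropy is upper semicontinuous, and the entropy of a measure is the average of the entropies of its ergodic components. An irreducible SFT has a unique measure of maximal entropy, its Parry measure, which has full support.

By (F4), the set of ground measures is compact, and almost every ergodic component of a ground measure is a ground measure. Since $h_T(\mu_t)-t\int f\,d\mu_t\ge h$, every limit point of $\mu_t$ as $t\to\infty$ is a ground measure.

### Paths and costs

Choose $L>0$ and $\theta\in(0,1)$ such that $|f(x)-f(y)|\le L\theta^j$ whenever $x$ and $y$ agree on $[-j,j]$. Put $\varepsilon_m=2L\theta^m/(1-\theta)$.

Let $G_m$ be the directed graph whose vertices and edges are the words of $X$ of lengths $2m+1$ and $2m+2$. A path $\pi$ with $|\pi|=n\ge0$ edges specifies the coordinates in $[-m,n+m]$, and hence a cylinder $[\pi]$. A *loop* is a closed path with a base vertex. Loops of length $n\geq1$ correspond bijectively to points of $\mathrm{Fix}_n$.

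The *cost* of a path is $c(\pi)=\min_{[\pi]}S_{|\pi|}f$. The oscillation of $S_{|\pi|}f$ on $[\pi]$ is at most $\varepsilon_m$. Thus, for a concatenation $\pi=\pi_1\cdots\pi_k$ and $x\in[\pi]$,
$$\sum_ac(\pi_a)\le c(\pi)\le S_{|\pi|}f(x)\le\sum_ac(\pi_a)+k\varepsilon_m.\tag{3}$$

Suppose $\pi,\pi'$ have the same length, the same initial vertex and the same terminal vertex. Let $x\in[\pi]$, and let $x'$ be obtained by replacing $\pi$ with $\pi'$. The indices outside $[0,|\pi|)$ contribute at most $\varepsilon_m$ to $\Delta(x,x')$ in absolute value. Hence
$$\big|\Delta(x,x')-\big(c(\pi')-c(\pi)\big)\big|\le2\varepsilon_m.\tag{4}$$

**Lemma 1.** *If $\pi,\pi'$ are paths in $G_m$ with the same endpoints, possibly of different lengths, then*
$$\mu_t[\pi']\,e^{tc(\pi')+|\pi'|P(t)}\le e^{2\varepsilon_mt}\,\mu_t[\pi]\,e^{tc(\pi)+|\pi|P(t)}.\tag{5}$$
*For every vertex $w$ and every $n\ge1$,*
$$\sum_{\lambda\text{ loop at }w,\ |\lambda|=n}e^{-tc(\lambda)}\le e^{2\varepsilon_mt+nP(t)}.\tag{6}$$

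*Proof.* Let $N=|\pi|+\ell$. Points of $\mathrm{Fix}_N\cap[\pi]$ correspond to loops $\pi\rho$ with $|\rho|=\ell$. By (3), the quantity
$$e^{tc(\pi)+|\pi|P(t)}\,e^{-NP(t)}\sum_{x\in\mathrm{Fix}_N\cap[\pi]}e^{-tS_Nf(x)}$$
lies between $e^{-2\varepsilon_mt}Q_\ell$ and $Q_\ell$, where $Q_\ell=\sum_\rho e^{-tc(\rho)-\ell P(t)}$. The number $Q_\ell$ is the same for $\pi$ and $\pi'$. Let $\ell\to\infty$ and use (F2) to get (5).

Apply (5) with $\pi=\lambda$ and with $\pi'$ the path $w$ of length zero. This gives
$$e^{-tc(\lambda)}\le e^{2\varepsilon_mt+nP(t)}\mu_t[\lambda]/\mu_t[w].$$
Summing over $\lambda$ gives (6). ∎

### The Aubry set and its wells

Since $f\ge0$, we have $f=0$ on $\Omega$. So every invariant measure on $\Omega$ is maximizing. Conversely, if $\mu$ is maximizing, then $f=0$ on $\operatorname{supp}\mu$. By Poincaré recurrence, every vertex $w$ of $G_m$ with $\mu[w]>0$ is the base of a nontrivial loop of cost zero. By (3), $\operatorname{supp}\mu\subset\Omega$. Hence $h_{\rm top}(\Omega)=h$.

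For an SFT $Y\subset X$, let $G_m(Y)$ be the subgraph of $G_m$ induced on the words of $Y$. Let $U_m(Y)$ be the union of the cylinders of its vertices. We always take $m$ so large that every path in $G_m(Y)$ is a word of $Y$. If $Y\subset\Omega$, all these paths have cost zero.

Let $Y$ be a well and fix $m$. Then $G_m(Y)$ is strongly connected. By Perron–Frobenius, it has at most $Ce^{hn}$ paths of length $n$. Also, there are $d\in\mathbb N$ and $b>0$ such that
$$G_m(Y)\text{ has at least }be^{hn}\text{ loops of length }n\text{ at each vertex, for }n=d,2d,\dots\tag{7}$$

**Lemma 2.**

(a) *Distinct wells are disjoint, and a rigid potential has finitely many wells.*

(b) *For each well $Y$ there is $\kappa>0$ such that, for all large $m$, every loop in $G_m$ that meets $G_m(Y)$ but is not contained in it has cost at least $\kappa$.*

*Proof.* (a) The intersection of two wells is open, closed and invariant in each of them. By irreducibility, it is empty or equal to both. In particular, there are at most countably many wells.

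Suppose $\phi$ is rigid and has infinitely many wells. Then the Parry measures of some sequence of distinct wells converge to a ground measure $\nu$. By rigidity, $\nu(Y)>0$ for some well $Y$. Since $Y$ is open in $\Omega$, all but finitely many of these Parry measures give $Y$ positive mass. This contradicts disjointness.

(b) Fix a large $m_0$ such that $U=U_{m_0}(Y)$ satisfies $U\cap\Omega=Y$. The compact set $K=U\setminus T^{-1}U$ is disjoint from $\Omega$. So there is $\kappa>0$ with $S_nf(x)\ge2\kappa$ for all $n\geq1$ and $x\in K\cap\mathrm{Fix}_n$.

For $m\ge m_0$, a loop as in the statement defines a periodic orbit that meets $U$ and is not contained in $Y$. This orbit is not contained in $U$, so it meets $K$. By (3), the loop has cost at least $2\kappa-\varepsilon_m$. ∎

## 3. A dichotomy for ground measures

A *$\delta$-escape* for an invariant measure $\mu$ is a pair of paths $\pi,\pi'$ in some $G_m$, with the same length and endpoints, such that
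$$\mu[\pi]>0,\qquad\mu[\pi']=0,\qquad|c(\pi)-c(\pi')|+2\varepsilon_m\le\delta.$$
By (4), replacing $\pi$ with $\pi'$ in any point gives $|\Delta|\le\delta$.

**Lemma 3.** *A ground measure is carried by finitely many wells, or else it has a $\delta$-escape for every $\delta>0$.*

*Proof.* Suppose that the ground measure $\mu$ has no $\delta$-escape for some $\delta>0$. Fix $m$ with $6\varepsilon_m\le\delta$.

*Step 1: $\mu$ is a finite convex combination of Parry measures.* A *swap* changes a path $\alpha\lambda\lambda'\omega$ into $\alpha\lambda'\lambda\omega$, where $\lambda,\lambda'$ are loops at the same vertex. It preserves the length and the endpoints. By (3), it changes the cost by at most $4\varepsilon_m$. As there is no $\delta$-escape, swaps preserve the property of having positive $\mu$-measure.

Almost every ergodic component $\nu$ of $\mu$ is a ground measure with $\operatorname{supp}\nu\subset\operatorname{supp}\mu$. Fix such a $\nu$. Let $\mathcal C$ consist of all subpaths of paths obtained by finitely many swaps from paths of positive $\nu$-measure. Then $\mathcal C$ is closed under swaps and under taking subpaths. All its members have positive $\mu$-measure.

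Any $\alpha,\omega\in\mathcal C$ can be joined: there is a path $\lambda$ with $\alpha\lambda\omega\in\mathcal C$. Indeed, by ergodicity, the two paths from which they were obtained occur one after the other in a single path of positive $\nu$-measure. The swaps can then be performed separately in the two parts.

Now suppose that $\alpha\in\mathcal C$ ends at a vertex $w$ and that $\omega\in\mathcal C$ starts at $w$. Join $\alpha$, $\omega$ and the zero-length path $w$. This gives $\alpha\lambda\omega\rho\in\mathcal C$, where $\lambda$ and $\omega\rho$ are loops at $w$. A swap gives $\alpha\omega\rho\lambda\in\mathcal C$, and hence $\alpha\omega\in\mathcal C$. So $\mathcal C$ is closed under concatenation.

The edges of positive $\nu$-measure form a strongly connected subgraph of $G_m$, and we have shown that all its paths lie in $\mathcal C$. This subgraph defines an irreducible SFT $Z_\nu$ with
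$$\operatorname{supp}\nu\subset Z_\nu\subset\operatorname{supp}\mu\subset\Omega.$$
Thus $Z_\nu$ has entropy $h$, and $\nu$ is its Parry measure. Since $G_m$ has finitely many subgraphs, $\mu$ is a combination, with positive weights, of the Parry measures of distinct irreducible SFTs $Z_1,\dots,Z_s\subset\Omega$ of entropy $h$.

*Step 2: each $Z_i$ is open in $\Omega$.* Suppose that $Z_1$ is not. By (F4), $Z_1$ is contained in no other $Z_i$. So a point with dense orbit in $Z_1$ lies in no other $Z_i$. After increasing $m$, we therefore have a vertex $w$ of $G_m(Z_1)$ that is not a word of any other $Z_i$. Let $\lambda$ be a loop at $w$ in $G_m(Z_1)$ that visits all vertices of this graph, and let $\ell=|\lambda|\ge1$.

The open set $U_m(Z_1)\setminus Z_1$ meets $\Omega$. It therefore contains a point $x\in\mathrm{Fix}_n$, for some $n$, with $S_nf(x)\le\varepsilon_m/\ell$. The corresponding loop $\rho$ is based in $G_m(Z_1)$ but is not contained in it. Moreover $c(\rho^\ell)\le\varepsilon_m$. Split $\lambda=\alpha\omega$ at the base vertex of $\rho$, and put
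$$\pi=\lambda^{n+1},\qquad\pi'=\alpha\rho^\ell\omega.$$
These are loops at $w$ of the same length, with $c(\pi)=0$ and $c(\pi')\le4\varepsilon_m$. We have $\mu[\pi]>0$. We also have $\mu[\pi']=0$, since $\pi'$ is not a word of any $Z_i$. This is a $\delta$-escape, a contradiction. ∎

**Proposition 4.** *If $\phi$ is not rigid, then $t^{-1}\log g(t)\to0$.*

*Proof.* Take an ergodic ground measure $\nu$ that is not carried by a well, and let $\delta>0$. By Lemma 3, $\nu$ has a $\delta$-escape $\pi,\pi'$ in some $G_m$. Put $n=|\pi|\ge1$, $a=\nu[\pi]/(2n)$ and $R=\lfloor aN\rfloor$.

Let $\mathcal W_N$ be the set of paths of length $N$ and positive $\nu$-measure that contain $R$ occurrences of $\pi$ at disjoint sets of edge positions. By the ergodic theorem, the total $\nu$-measure of these paths tends to $1$. By the Shannon–McMillan–Breiman theorem, $|\mathcal W_N|\ge e^{hN-o(N)}$. Mark $R$ such occurrences in each $W\in\mathcal W_N$.

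For a set $J$ of $k$ marked occurrences, let $W_J$ be obtained by replacing each of them with $\pi'$. The cylinder $[W]$ contains a point along whose whole orbit $f$ vanishes. Performing the replacements in this point one at a time shows that $c(W_J)\le k\delta$.

The path $W$ contains no occurrence of $\pi'$. So every occurrence of $\pi'$ in $W_J$ shares an edge position with a replaced block, and there are at most $2nk$ such occurrences. Knowing which of them were inserted determines $(W,J)$. Thus, for fixed $k$, the map $(W,J)\mapsto W_J$ is at most $4^{nk}$-to-one. Consequently, for $0\le k\le R$,
$$\sum_{|W'|=N}e^{-tc(W')}\ge|\mathcal W_N|\binom Rk\big(4^{-n}e^{-\delta t}\big)^k.$$
The left side has exponential growth rate $P(t)$. Averaging over $k$ and letting $N\to\infty$ gives
$$g(t)\ge a\log\big(1+4^{-n}e^{-\delta t}\big).$$
Hence $\liminf t^{-1}\log g(t)\ge-\delta$. Since $\delta$ is arbitrary and $g(t)\to0$, the result follows. ∎

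## 4. The rigid case

In this section $\phi$ is rigid. Put
$$Y=Y_1\cup\dots\cup Y_r,\qquad U_m=U_m(Y),\qquad K_m=U_m\setminus T^{-1}U_m.$$
We take $m$ so large that distinct wells have no common word of length $2m$. Then $G_m(Y)$ is the disjoint union of the graphs $G_m(Y_i)$, with no edges between them.

Since $f\not\equiv0$, we have $Y\ne X$. By mixing, every $H_{ij}$ is nonempty. Its points agree with points of wells in the remote past and future, so $0\le c_{ij}<\infty$.

An *$(i,j)$-crossing* is a path from $G_m(Y_i)$ to $G_m(Y_j)$ that has a vertex outside $G_m(Y)$. We need two observations.

**(i)** Every $(i,j)$-crossing $\pi$ satisfies $c(\pi)\ge c_{ij}-2\varepsilon_m$. To see this, extend $\pi$ inside $G_m(Y_i)$ and $G_m(Y_j)$ to a point of $H_{ij}$. The sum of $f$ over the times in $[0,|\pi|)$ is at most $c(\pi)+\varepsilon_m$. The two tails together contribute at most $\varepsilon_m$.

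**(ii)** Any vertices of $G_m(Y_i)$ and $G_m(Y_j)$ are joined by an $(i,j)$-crossing of cost at most $c_{ij}+4\varepsilon_m$. To see this, take a long segment of a point of $H_{ij}$ whose total sum is at most $c_{ij}+\varepsilon_m$. Connect it to the given vertices inside the wells, and use (3).

Fix a *critical cycle* $i_0,\dots,i_k=i_0$, that is, one with $\sum_a c_{i_{a-1}i_a}=k\gamma_*$. By (ii) and (3), there is a loop of cost at most $k\gamma_*+5k\varepsilon_m$ that meets $G_m(Y_{i_0})$ and leaves it. Letting $m\to\infty$ in Lemma 2(b) shows that $\gamma_*>0$.

Cutting a periodic orbit at its visits to $K_m$, if there are any, decomposes it into crossings. Their indices form a closed walk. Hence (i) gives
$$S_Nf(x)\ge(\gamma_*-2\varepsilon_m)\,S_N1_{K_m}(x)\qquad(x\in\mathrm{Fix}_N).\tag{8}$$

**Proposition 5.** *For each fixed large $m$ there is $C$ such that, for all large $t$,*
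$$g(t)+\mu_t(X\setminus U_m)\le Ce^{-(\gamma_*-2\varepsilon_m)t}.$$

*Proof.* Write $U=U_m$ and $\gamma'=\gamma_*-2\varepsilon_m$. There are $s,\eta>0$ with
$$P_{\rm top}\big(-s(f+1_U)\big)<h-2\eta.$$
Otherwise, the equilibrium states of these potentials would accumulate, as $s\to\infty$, on a ground measure that gives $U$ measure zero. This is impossible by rigidity.

Call a path a *run* if all its vertices lie in $G_m(Y)$, and an *excursion* if none does. There is $C_0$ such that, for all $\ell\ge1$, there are at most $C_0e^{h\ell}$ runs with $\ell$ vertices, and
$$\sum_{\text{excursions }\pi\text{ with }\ell\text{ vertices}}\ \max_{[\pi]}e^{-sS_\ell f}\le C_0e^{(h-2\eta)\ell}.\tag{9}$$

For $t\ge s$, let $\psi=-tf+\eta1_{X\setminus U}$ and $Z_N=\sum_{x\in\mathrm{Fix}_N}e^{S_N\psi(x)}$. Orbits lying wholly inside or wholly outside $U$ contribute at most $2C_0e^{hN}$ to $Z_N$.

Every other $x\in\mathrm{Fix}_N$ is, up to one of $N$ shifts, an alternating sequence of $j\ge1$ runs and $j$ excursions. By (8),
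$$e^{-tS_Nf(x)}\le e^{-(t-s)\gamma'j}e^{-sS_Nf(x)}.$$
Sum over all runs and excursions independently, using $f\geq0$ on the runs and (9) on the excursions. For every $z>0$ we get
$$\sum_{N\ge1}\frac{Z_N}Ne^{-(h+z)N}\le\frac{2C_0}z+\sum_{j\ge1}\Big(e^{-(t-s)\gamma'}\,\frac{C_0}z\,\frac{C_0}\eta\Big)^j.$$
This is finite for $z=2C_0^2\eta^{-1}e^{-(t-s)\gamma'}$. For this $z$, (F2) gives $P_{\rm top}(\psi)\le h+z$. On the other hand, the variational principle applied to $\mu_t$ gives
$$P_{\rm top}(\psi)\ge h+g(t)+\eta\,\mu_t(X\setminus U).\qquad∎$$

**Proposition 6.** $\liminf_{t\to\infty} t^{-1}\log g(t)\ge-\gamma_*$.

*Proof.* Choose a vertex $w_i$ in each $G_m(Y_i)$. Along the critical cycle, let $\pi_a$ be any crossing from $w_{i_{a-1}}$ to $w_{i_a}$, and put $\Lambda=\sum_a|\pi_a|$. Choose $d$ and $b$ such that (7) holds for all wells.

Consider the loops
$$\lambda_0\pi_1\lambda_1\cdots\pi_k\lambda_k,$$
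where $\lambda_a$ is a loop at $w_{i_a}$ in $G_m(Y_{i_a})$ of length $dn_a$, with $n_a\ge1$ and $\sum_an_a=n$. Distinct choices give distinct loops. Indeed, the first exit from $G_m(Y)$ determines $|\lambda_0|$, the first exit after $\pi_1$ determines $|\lambda_1|$, and so on.

There are thus at least $\binom{n-1}kb^{k+1}e^{hdn}$ such loops. Each has length $dn+\Lambda$ and cost at most $\sum_ac(\pi_a)+(2k+1)\varepsilon_m$. Apply (6) with $n=\lceil1/g(t)\rceil$. For $t\ge t_0$ we obtain
$$g(t)^k\ge b_0\,b^{k+1}\exp\Big(-\Lambda P(t)-t\sum_ac(\pi_a)-(2k+3)\varepsilon_mt\Big).\tag{10}$$
Here $b_0>0$ depends only on $k$ and $d$, and $t_0$ depends only on $k$ and the function $g$.

Now fix $m$ and choose the $\pi_a$ as in (ii). Since $P(t)$ is bounded, (10) gives $\liminf t^{-1}\log g(t)\ge-\gamma_*-9\varepsilon_m$. Let $m\to\infty$. ∎

Propositions 4, 5 and 6 prove **Theorem A**.

## 5. Proof of Theorem B

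If $\gamma=0$, then $A=0$. So assume that $\phi$ is rigid, and keep the notation of Section 4.

### Existence of the limit

Fix a large $m_1$ with $2\varepsilon_{m_1}\le\gamma/2$. We now let $m=\lceil t^2\rceil$ depend on $t$, and put $n=3m$. Define
$$a_j=\mu_t\{x:T^ix\in U_m\text{ for }0\le i\le j\}.$$
This is the total measure of the paths of length $j$ in $G_m(Y)$.

If $T^ix\in U_{m_1}$ for $-m\le i\le n+m$, then $x$ belongs to the set defining $a_n$. So Proposition 5, applied with $m_1$, gives
$$1-a_n=O(t^2e^{-\gamma t/2}).\tag{11}$$

Let $d$ be a common multiple of the periods of the wells. Let $N_j(w,w')$ count the paths of length $j$ from $w$ to $w'$ in $G_m(Y_i)$. For $j>2m$,
$$N_j(w,w')=(M^{j-2m+2m_1})_{vv'}.$$
Here $M$ is the adjacency matrix of the fixed graph $G_{m_1}(Y_i)$, the vertex $v$ is a suffix of $w$, and $v'$ is a prefix of $w'$. By Perron–Frobenius, there are $C$ and $\vartheta<1$, independent of $m,w,w'$, such that for large $m$
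$$N_{n+d}(w,w')\le(1+C\vartheta^m)e^{hd}N_n(w,w').$$
All these paths have cost zero. Compare the paths of lengths $n+d$ and $n$ by (5), and sum over their endpoints. This gives
$$a_{n+d}\le(1+C\vartheta^m)e^{2\varepsilon_mt}e^{-dg(t)}a_n.$$

The errors $\vartheta^m$ and $\varepsilon_mt$ decay faster than any exponential in $t$, whereas $g(t)=e^{-\gamma t+o(t)}$. With (11), we conclude that
$$a_n-a_{n+d}\ge d\,g(t)\big(1-O(e^{-\gamma t/3})\big).$$

By invariance, $a_n-a_{n+d}\le d\,\mu_t(K_m)$. Therefore (F1), (F2) and (8) give
$$-g'(t)=\int f\,d\mu_t\ge(\gamma-2\varepsilon_m)\mu_t(K_m)\ge\big(\gamma-Ce^{-\gamma t/3}\big)g(t).$$
So the function $\log g(t)+\gamma t+(3C/\gamma)e^{-\gamma t/3}$ is eventually nonincreasing. It has a limit in $[-\infty,\infty)$, which proves that $A$ exists and is finite.

### Positivity when $h=0$

Each well is now a periodic orbit, and each $G_m(Y_i)$ is a simple cycle.

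We first show that the infimum $c_{ij}$ is attained for each edge $(i,j)$ of the critical cycle. Fix a large $m$ with $4\varepsilon_m<\gamma/2$, and consider $x\in H_{ij}$ with $\sum_nf(T^nx)\le c_{ij}+\gamma/2$.

The times at which the orbit of $x$ lies outside $U_m$ form an interval. Otherwise, the orbit would contain an $(i,l)$-crossing followed by an $(l,j)$-crossing, for some $l$. By (i), we would have $c_{il}+c_{lj}<c_{ij}+\gamma$. Inserting $l$ in the critical cycle would then give a closed walk of mean cost less than $\gamma$, which is impossible.

By (9) with $h=0$, the length of this interval is bounded independently of $x$. Outside the interval, the path of $x$ winds around the cycles $G_m(Y_i)$ and $G_m(Y_j)$. So there are only finitely many such $x$ up to shift, and the infimum is attained.

Now apply (10) with $m=\lceil t^2\rceil$. We may take $b=1$, with $d$ a common multiple of the periods. For $\pi_a$, take a segment of a fixed minimizer for $c_{i_{a-1}i_a}$, long enough to be a crossing from $w_{i_{a-1}}$ to $w_{i_a}$. This can be done with $|\pi_a|=O(m)$, and $c(\pi_a)\le c_{i_{a-1}i_a}$.

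Then $\Lambda P(t)=O(t^2g(t))\to0$ and $\varepsilon_mt\to0$. So (10) gives $A^k\ge b_0>0$.

Finally, the potentials in (G) have $h=0$ and $\gamma>0$. This completes the proof of Theorem B. ∎

**Example.** When $h>0$, one can have $\gamma>0$ and $A=0$. On $\{0,1,2\}^{\mathbb Z}$, let $\tau(x)\le\infty$ be the first positive index at which $x$ has the symbol $2$. Let
$$-\phi(x)=f(x)=1_{\{x_0=2\}}\Big(1+\sum_{1\le j<\tau(x)}x_j2^{-j}\Big).$$
Then $h=\log2$. The renewal equation for returns to the symbol $2$ is
$$\sum_{n\ge0}e^{-(n+1)P(t)}e^{-t}\sum_{0\le i<2^n}e^{-ti2^{-n}}=1.$$
The inner sum equals $2^n(1-e^{-t})/t+O(1)$, uniformly in $n$ and $t$. Hence
$$\frac{1-e^{-t}}{t(e^{g(t)}-1)}=2e^t+O(1),$$
and so $g(t)\sim e^{-t}/(2t)$.

## 6. Proof of Theorem C

We no longer assume rigidity. For a finite interval $I$, in the notation of (F3), put
$$V_I(t)=\frac12\int\sum_{y\in X_I(x)}q_x(y)\,\Delta(x,y)^2\,d\mu_t(x).$$
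This is the mean conditional variance of the energy, given the coordinates outside $I$.

**Lemma 7.** *There is $C$, depending only on $f$, such that for all $I$ and all $t\ge1$,*
$$V_I(t)\le C(|I|+t)P''(t)+e^{-t}.$$

*Proof.* Put $n=|I|$ and $V=V_I(t)$. We may assume $V>e^{-t}$. Let $E_Iu(x)=\sum_yq_x(y)u(y)$, and define
$$\xi(x)=-\sum_yq_x(y)\Delta(x,y)=\sum_{j\in\mathbb Z}\big(f\circ T^j-E_I(f\circ T^j)\big)(x).$$
The series converges uniformly, $E_I\xi=0$, and both $|\Delta|$ and $|\xi|$ are at most $Cn$. A variance is half the mean square difference of two independent samples, so $\int\xi^2d\mu_t=V$. Since $E_I\xi=0$, it follows that
$$V=\sum_j\int\xi\cdot(f\circ T^j)\,d\mu_t=\sigma_t(\xi,f).\tag{12}$$

Suppose $x,x'$ agree on the $D$-neighbourhood of $I$, where $D\ge1$. Matching the symbols in $I$ gives a bijection $y\mapsto y'$ from $X_I(x)$ to $X_I(x')$, and
$$|\Delta(x,y)-\Delta(x',y')|\le Cn\theta^{D/2}.$$
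To see this, compare $x$ with $x'$ and $y$ with $y'$ at the indices within distance $D/2$ of $I$. At the other indices, compare $x$ with $y$ and $x'$ with $y'$.

The function $(u_y)\mapsto\sum_yu_ye^{-tu_y}/\sum_ye^{-tu_y}$ has gradient of $\ell^1$-norm at most $1+2t\max_y|u_y|$. Therefore
$$|\xi(x)-\xi(x')|\le Cn^2t\,\theta^{D/2}.\tag{13}$$
In particular, $\xi$ is Hölder.

If $|j|=n+D$, the $D$-neighbourhood of $I+j$ is disjoint from $I$. So (13) bounds the oscillation of $\xi\circ T^j$ on every set $X_I(x)$. As $E_I\xi=0$, we get
$$|\mathrm{Cov}_{\mu_t}(\xi,\xi\circ T^j)|\le Cn^3t\,\theta^{D/2}.$$
For smaller $|j|$, bound the covariance by $V$. Summing gives, for every $D\ge1$,
$$\sigma_t(\xi,\xi)\le2(n+D)V+Cn^3t\,\theta^{D/2}.$$

Take $D=\lceil C_1(n+t)\rceil$, with $C_1$ depending only on $f$ and so large that the last term is at most $e^{-t}<V$. Then $\sigma_t(\xi,\xi)\le C(n+t)V$. By (12), (F1) and the Cauchy–Schwarz inequality,
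$$V^2\le P''(t)\,\sigma_t(\xi,\xi)\le C(n+t)V\,P''(t).\qquad∎$$

We now prove the first assertion of Theorem C, noting that $p''=P''$. Suppose it fails. Then there are $\eta\in(0,1)$ and a sequence of values $t\to\infty$ along which
$$P''(t)<e^{-\eta t}g(t).\tag{14}$$
Passing to a subsequence, we may assume that $\mu_t$ converges to a ground measure $\mu$. In what follows, $t$ is a large member of this sequence. Lemma 3 leaves two cases.

### Case 1: $\mu$ has an $(\eta/2)$-escape $\pi,\pi'$

Let $I$ be the interval of coordinates specified by $\pi$. For $x\in[\pi]$, let $x'$ be obtained by replacing $\pi$ with $\pi'$. By (F3),
$$\int_{[\pi]}e^{-t\Delta(x,x')}d\mu_t(x)=\mu_t[\pi']\longrightarrow0.$$
Hence $\mu_t\{x\in[\pi]:\Delta(x,x')\le1/t\}\to0$. Also $\mu_t\{x:q_x(x)<1/t\}\le|\mathcal A|^{|I|}/t\to0$.

So on a set of $\mu_t$-measure at least $\mu[\pi]/2$ we have both
$$\Delta(x,x')>1/t\qquad\text{and}\qquad q_x(x')=q_x(x)e^{-t\Delta(x,x')}\ge t^{-1}e^{-\eta t/2}.$$
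Thus $V_I(t)\ge\frac14\mu[\pi]\,t^{-3}e^{-\eta t/2}$. Lemma 7 gives $P''(t)\ge C^{-1}t^{-4}e^{-\eta t/2}$, which contradicts (14).

### Case 2: $\mu(Y)>0$ for some well $Y$

Here we apply Lemma 7 to an interval of length comparable to $t/g(t)$.

Take $\kappa$ from Lemma 2(b) and put $\varepsilon=\min\{\eta/10,\kappa/4\}$. Fix a large $m$ with $\varepsilon_m\le\varepsilon$, and take $d,b$ from (7). Fix a vertex $w$ of $G_m(Y)$ with $\mu[w]>0$, and an integer $J$ with $J\mu[w]>2$.

Let $n_0$ be the least multiple of $d$ with $n_0g(t)\ge\varepsilon t/J$. The $\mu_t$-measures of the sets $T^{-in_0}[w]$, $0\le i<J$, add up to at least $2$. By inclusion–exclusion, two of these sets intersect in measure at least $J^{-2}$. So there is $n=jn_0$, with $1\le j<J$, such that $E=[w]\cap T^{-n}[w]$ satisfies
$$\mu_t(E)\ge J^{-2},\qquad\varepsilon t/J\le n\,g(t)\le\varepsilon t+1.\tag{15}$$

The set $E$ is the union of the cylinders of the loops of length $n$ at $w$. Let $E_0$ be the union over the loops contained in $G_m(Y)$, and let $E_1=E\setminus E_0$.

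We claim that $\mu_t(E_0)\to0$. Fix $m'\ge m$ with $2\varepsilon_{m'}<\varepsilon/J$. For $x\in E_0$, the word $x_0\cdots x_n$ is a path of length $n-2m'$ in $G_{m'}(Y)$. There are at most $Ce^{hn}$ such paths. By (5), we can compare each of them with a path of bounded length in $G_{m'}(Y)$ that has the same endpoints. This bounds its measure by $Ce^{2\varepsilon_{m'}t-nP(t)}$. Hence, by (15),
$$\mu_t(E_0)\le Ce^{2\varepsilon_{m'}t-ng(t)}\longrightarrow0.$$
In particular, $\mu_t(E_1)\ge J^{-2}/2$.

Let $I=\{m+1,\dots,n-m-1\}$ and $x\in E_1$. The points of $X_I(x)$ correspond bijectively to the loops of length $n$ at $w$. By (4), (7), (6) and (15),
$$q_x(E_0)\ge e^{-4\varepsilon t}\,\frac{be^{hn}}{e^{2\varepsilon t+nP(t)}}\ge b\,e^{-7\varepsilon t-1}.$$
By Lemma 2(b), the loop of $x$ has cost at least $\kappa$. The loops defining $E_0$ have cost zero. So (4) gives $|\Delta(x,y)|\ge\kappa/2$ for all $y\in X_I(x)\cap E_0$.

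It follows that $V_I(t)\ge C^{-1}e^{-7\varepsilon t}$. By (15), $|I|+t\le Ct/g(t)$. Lemma 7 now gives
$$P''(t)\ge C^{-1}t^{-1}e^{-7\varepsilon t}g(t).$$
Since $7\varepsilon<\eta$, this contradicts (14).

### Conclusion

We have proved that, for every $\eta>0$, $p''(t)\ge e^{-\eta t}g(t)$ for all large $t$. By Theorem A, $\liminf t^{-1}\log p''(t)\ge-\gamma$. The reverse inequality follows from Theorem A and
$$g(t)=\int_t^\infty(u-t)p''(u)\,du\ge\tfrac12\min_{[t,t+1]}p''.$$

Apply this to both $\phi$ and $-\phi$, and recall that $p''$ is continuous and positive on $\mathbb R$. For $\Gamma>\max\{\gamma(\phi),\gamma(-\phi)\}$ we obtain $p''(t)\ge C^{-1}e^{-\Gamma|t|}$ for all real $t$. Taylor's formula then gives (2).

Conversely, letting $s\to0$ in (2) gives $p''(t)\ge2be^{-\Gamma|t|}$ for all real $t$. This forces $\Gamma\ge\max\{\gamma(\phi),\gamma(-\phi)\}$. ∎
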